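\documentclass[11pt,a4paper]{article}
\usepackage{microtype}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{hyperref}

\def\emphh#1{{\bf #1}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Moving walks apart in embedded graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two (possibly overlapping) polygonal curves in the plane are disjoinable if an arbitrarily small perturbation makes them disjoint. Each curve may still cross itself. A.~Skopenkov asked for a fast algorithm that tests disjoinability. We show that the problem is NP-complete, and we determine exactly where the hardness begins. If both curves are walks in a fixed connected plane graph $H$, then they are always disjoinable when $H$ is a path, a cycle or $K_{1,3}$, and the problem is NP-complete for every other $H$.

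The proof rests on an invertible form of the derivative of maps of graphs. The same tool gives a polynomial-time test when the curves are allowed to backtrack along themselves.
\end{abstract}

\section{Introduction}

For two curves in general position it is clear what it means that they cross. For curves that overlap and turn back on themselves, the natural definition is by perturbation. Two piecewise linear maps $\varphi,\psi:[0,1]\to\mathbb{R}^2$ are \emphh{disjoinable} if for every $\varepsilon>0$ there are continuous maps with disjoint images that are uniformly $\varepsilon$-close to $\varphi$ and $\psi$, respectively. Otherwise their crossing is unavoidable.

The corresponding question for a single curve, whether it can be perturbed into a simple one, is well understood. Minc~\cite{M97} answered it for paths, and M.~Skopenkov~\cite{S03} for cycles, by iterating an operation called the derivative. Polynomial-time algorithms for cycles were given in~\cite{CDPP09,ChEX15,AAET17}. Fulek~\cite{F16} extended the derivative to arbitrary graphs and obtained a polynomial-time algorithm for a fixed isotopy class. The restriction on the isotopy class was removed by Fulek and Kyn\v{c}l~\cite{FK18}, and in near-linear time by Akitaya, Fulek and T\'oth~\cite{AFT19}.

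Much less is known for two curves. In high dimensions, disjoinability was characterized by Spie\.z and Toru\'nczyk~\cite{ST91}. In the plane the standard tools fail. M.~Skopenkov~\cite{S03} found two paths that are not disjoinable, although their derivatives are disjoinable and their van Kampen obstruction vanishes. A.~Skopenkov~\cite[Problem 1.7]{S18} then asked for a quick algorithm testing disjoinability of simplicial maps, at least for two polygonal lines. To our knowledge, neither such an algorithm nor a hardness result has been found. The closest result is by Fulek and T\'oth~\cite{FT20}, who proved that minimizing the total number of crossings in a perturbation is NP-hard. In their problem, testing for zero crossings is tractable.

We settle Skopenkov's problem by showing that no polynomial-time algorithm exists unless $\mathrm{P}=\mathrm{NP}$. In the combinatorial formulation we are given \\

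\noindent {\bf (A)} a plane graph $H$ without loops and multiple edges, called the \emphh{host}; and\\
{\bf (B)} two walks in $H$, a \emphh{red} walk $P$ and a \emphh{blue} walk $Q$.\\

The \emphh{thickening} of $H$ consists of a disc $D_\nu$ around every vertex $\nu$ and a rectangular \emphh{pipe} along every edge. A pipe meets each of its two discs in an arc called a \emphh{valve}. A \emphh{drawing} of a walk is a curve, not necessarily simple, that passes through discs and pipes in the order prescribed by the walk. The \emphh{input} $(H,P,Q)$ is \emphh{positive} if $P$ and $Q$ have disjoint drawings. We write $\mathrm{DISJ}(H)$ for the problem of recognizing positive inputs with a fixed host $H$.

\begin{theorem}
\label{thm:main}
Let $H$ be a connected plane graph. If $H$ is a path, a cycle or $K_{1,3}$, then every input with host $H$ is positive. For every other $H$, the problem $\mathrm{DISJ}(H)$ is NP-complete.
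\end{theorem}

The three exceptions are exactly the connected graphs whose iterated line graphs have bounded size~\cite{RW65}. Taking $H=K_{1,4}$ we obtain the following.

\begin{corollary}
\label{cor:main}
Deciding whether two polygonal curves in the plane are disjoinable is NP-complete, even if both are contained in a fixed union of four segments with a common end point.
\end{corollary}

We also identify the problem that the derivative does solve. A \emphh{retracing} of a walk $v_0,\ldots,v_k$ is a walk $v_{\alpha(0)},\ldots,v_{\alpha(l)}$, where $\alpha(0)=0$, $\alpha(l)=k$ and $|\alpha(i+1)-\alpha(i)|=1$ for all $i<l$. An input is \emphh{positive with backtracking} if it becomes positive after $P$ and $Q$ are replaced by suitable retracings. This relaxation is analogous to the weak Fr\'echet distance~\cite{AG95}.

\begin{theorem}
\label{thm:back}
One can decide in $O(n^3)$ time whether an input of size $n$ is positive with backtracking.
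\end{theorem}

{\bf Extensions of our results.}
The hardness holds also for closed curves, since traversing both curves there and back does not change the answer. It also rules out, unless $\mathrm{P}=\mathrm{NP}$, any multiplicative approximation of the least number of red--blue crossings in a small perturbation. The same goes for the distance from a given pair of curves to a disjoint pair. \\

{\bf Strategy of the proof.}
The derivative replaces $H$ by its line graph, and turns each maximal piece of a walk that stays on one edge into a single vertex. In~\cite{F16} it is shown to preserve the answer for embeddings. The main step there is to cut the disc of each new vertex by a curve, which then serves as a cross-section of the old pipe. For disjoinability this step breaks down. Two blue strands may have to swap inside a pipe while red spurs reach between them from both ends. The derivative shortens the spurs and makes room for the swap.

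In Section~\ref{sec:derivative} we repair the step by letting the cutting curve meet each piece many times. The derivative then preserves the answer whenever the walks go back and forth on every edge often enough. Applied forwards, this gives Theorem~\ref{thm:back} (Section~\ref{sec:algorithm}). Applied backwards, it reduces the problem for the line graph of $H$ to the problem for $H$. Reversing the derivative was used before to construct individual counterexamples, see~\cite{S18}.

The source of hardness is the information that the derivative forgets. In Section~\ref{sec:slalom}, red spurs form a slalom whose shape encodes a truth assignment, and the blue walk has to run through it once for every clause. The analysis concerns a sequence that must fit into many words at once, in the spirit of Maier~\cite{M78}. This construction needs a large host. In Section~\ref{sec:small} we wrap it around the wheel with four spokes, and reverse the derivative at most three times to reach every host of Theorem~\ref{thm:main} outside the three exceptions.

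\section{Preliminaries}
\label{sec:pre}

The derivative of a plane graph need not be planar. We therefore allow a host to be any finite simple graph with a \emphh{rotation}, that is, a cyclic order of the incident edges, at every vertex. Its thickening is the oriented surface in which the valves of $D_\nu$ follow the rotation at $\nu$ counterclockwise. Vertices and edges of hosts are mostly denoted by Greek letters.

Every occurrence of an edge in a walk is a \emphh{strand}. Two consecutive strands form a \emphh{turn} at their common vertex. A turn is a \emphh{spur} if its two strands are on the same edge.

An \emphh{ordering} assigns to every valve a linear order of the strands on its edge, so that the two valves of an edge get opposite orders. We place the ends of the strands on the valves counterclockwise in these orders. Every turn at $\nu$ then becomes a chord of $D_\nu$. The ordering is \emphh{good} if the ends of a red chord never alternate with the ends of a blue chord. Whether two such chords alternate depends only on the rotation and on the order of pairs of strands of different colors.

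\begin{lemma}
\label{lemma:ordering}
An input is positive if and only if it has a good ordering.
\end{lemma}

\begin{proof}
Given a good ordering, draw the strands in each pipe as parallel segments and the turns as straight chords of round discs. The red and the blue curve are disjoint. We call this the \emphh{standard drawing} of the ordering.

Conversely, in disjoint drawings a red and a blue strand cross their pipe along disjoint curves. Hence their counterclockwise orders on the two valves are opposite. Order all the strands of a pipe by their positions on one of its valves, breaking ties within a color arbitrarily. A red and a blue turn are disjoint curves in a disc, so their ends do not alternate.
\end{proof}

In particular, positive inputs can be recognized in NP, and deleting unused edges of the host does not change the answer. An input in which one of the walks has length zero is positive.

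\section{Approximation by maps with disjoint images}
\label{sec:approx}

In this section we deduce Corollary~\ref{cor:main} from Theorem~\ref{thm:main}. If $H$ is drawn with straight edges, we view a walk in $H$ as a polygonal curve. The next lemma is the analogue of a standard fact about embeddings.

\begin{lemma}
\label{lemma:geometric}
Two walks $P,Q$ in a straight-line plane graph $H$ are disjoinable if and only if $(H,P,Q)$ is positive.
\end{lemma}

\begin{proof}
The standard drawing of a good ordering in a very thin thickening can be parametrized so that it is uniformly close to $P$ and $Q$.

For the converse, fix a thickening. Take disjoint $\varepsilon$-approximations of $P$ and $Q$, where $\varepsilon$ is small compared with the dimensions of the discs and pipes. For every strand choose a subarc of its approximation that runs inside the pipe from one valve to the other. As in Lemma~\ref{lemma:ordering}, these subarcs define an ordering.

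Cut every pipe in half by a cross-section, and let $D_\nu^+$ be the union of $D_\nu$ with the adjacent half-pipes. Follow each subarc from its valve at $\nu$ until it first meets the cross-section. The pieces so obtained lie in the half-pipe. Hence a red and a blue piece reach the cross-section in the order in which they leave the valve.

Between two consecutive subarcs, an approximation stays within distance $2\varepsilon$ of the disc of their common vertex $\nu$. So every turn at $\nu$, extended by its two pieces, is a curve in the disc $D_\nu^+$ with both ends on the boundary. Red and blue curves are disjoint, and therefore the ordering is good.
\end{proof}

Given two polygonal curves, subdivide their segments at all vertices and crossing points. This turns them into walks of polynomial length in a straight-line plane graph. Monotone reparametrization does not affect disjoinability. Hence the problem is in NP by Lemmas~\ref{lemma:ordering} and~\ref{lemma:geometric}. Hardness follows from Theorem~\ref{thm:main} with $H=K_{1,4}$.

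\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:back}}

\subsection{Derivative}
\label{sec:derivative}

Let $H'$ be the line graph of $H$. It has a vertex $\rho^*$ for every edge $\rho$ of $H$, and an edge $\rho^*\sigma^*$ whenever $\rho$ and $\sigma$ share a vertex. Let $\rho=\mu\nu$, and let the rotations at $\mu$ and $\nu$ be $(\rho,\sigma_1,\ldots,\sigma_k)$ and $(\rho,\tau_1,\ldots,\tau_l)$. In the rotation at $\rho^*$ its neighbors appear in the order
\[
(\sigma_1^*,\ldots,\sigma_k^*,\tau_1^*,\ldots,\tau_l^*).
\]

A \emphh{run} of a walk is a maximal sequence of consecutive strands on the same edge. If the runs of $P$ are on $\rho_0,\ldots,\rho_k$, in this order, then $P'$ is the walk $\rho_0^*,\ldots,\rho_k^*$. The \emphh{derivative} of $(H,P,Q)$ is $(H',P',Q')$. It is defined if both walks have positive length, and it makes both walks shorter.

A \emphh{transversal crossing} is a red turn and a blue turn at the same vertex that use four distinct edges, with the colors alternating in the rotation.

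Part (a) of the next lemma is the easy direction, and parallels~\cite{M97,S03,F16}. Part (b) is false without the assumption on runs, by the example in~\cite{S03}.

\begin{lemma}
\label{lemma:derivative}
Let $P$ and $Q$ have positive lengths and $r$ runs in total.
\begin{enumerate}[(a)]
\item If $(H,P,Q)$ is positive, then it has no transversal crossing and its derivative is positive.
\item Suppose that $(H,P,Q)$ has no transversal crossing, its derivative is positive, and every run has at least $2r+1$ strands. Then $(H,P,Q)$ is positive.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The chords of a transversal crossing alternate in every ordering, so there is no such crossing. Fix a good ordering and its standard drawing.

The strands of the derivative on an edge $\rho^*\sigma^*$ are the turns between $\rho$ and $\sigma$ at their common vertex $\nu$. Choose one end of this edge, say $\rho^*$. On the valve at $\rho^*$, order the strands as the ends of these turns are ordered on the valve of $\sigma$ in $D_\nu$. Give the valve at $\sigma^*$ the opposite order. A red and a blue turn between $\rho$ and $\sigma$ do not alternate, so they have opposite orders on the valves of $\rho$ and $\sigma$. Thus, for pairs of different colors, the result does not depend on the chosen end.

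Let $\Delta$ be the union of the pipe of $\rho$ with its two discs. It is a disc, and the valves on its boundary follow the rotation at $\rho^*$. A turn of the derivative at $\rho^*$ corresponds to a run on $\rho$ together with the two adjoining turns. These are drawn as a curve in $\Delta$ with both ends on the boundary. Red and blue curves are disjoint, so the new ordering is good.

\medskip
(b) Fix a good ordering of the derivative and an edge $\rho=\mu\nu$ of $H$. Draw $D_{\rho^*}$ as a round disc. Put the valves that come from edges at $\mu$ on its left half-circle, and those from edges at $\nu$ on its right half-circle.

Represent every run on $\rho$ by a segment in this disc. A run that is neither first nor last in its walk is a turn at $\rho^*$, and we take its chord. For a first or last run we take a short segment starting at the end of its only strand in the derivative. If a walk has just one run, we take a short isolated segment. Red segments are disjoint from blue ones, and we may assume that no segment is horizontal.

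For each of these at most $r$ segments choose a short piece crossing it, so that the pieces have pairwise disjoint ranges of heights. Join the top point of the disc, the pieces in the order of decreasing height, and the bottom point by straight lines. We obtain a simple polygonal curve $K_\rho$ with at most $2r+1$ edges. In general position it crosses every segment at least once and at most $2r+1$ times, and all these crossings are distinct.

We now adjust the segments so that each crosses $K_\rho$ as many times as its run has strands. For a chord the two numbers have the same parity, since both are odd exactly when the run starts and ends at different vertices. We add the missing crossings in pairs by a tiny zigzag near one crossing. A segment with a free end is cut near its last crossing and continued by a tiny zigzag of the required length. An isolated segment is replaced by such a zigzag, starting on the appropriate side. Red and blue curves remain disjoint, and their crossings with $K_\rho$ correspond to the strands on $\rho$.

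The curve $K_\rho$ cuts $D_{\rho^*}$ into two discs, $\Lambda_{\rho,\mu}$ on the left and $\Lambda_{\rho,\nu}$ on the right. Order the strands on the valve of $\rho$ at $\mu$ as the crossings appear counterclockwise on the boundary of $\Lambda_{\rho,\mu}$, and likewise at $\nu$. The two orders are opposite. Doing this for all edges defines an ordering of $(H,P,Q)$.

To see that it is good, consider a red and a blue turn at $\mu$. If they have no edge in common, they could alternate only by forming a transversal crossing. So suppose that both use $\rho$. Then they appear as disjoint curves in $\Lambda_{\rho,\mu}$. A spur has both ends on $K_\rho$, and a turn between $\rho$ and $\sigma$ joins $K_\rho$ to the valve of $\rho^*\sigma^*$. Along the boundary of $\Lambda_{\rho,\mu}$, the curve $K_\rho$ and these valves follow the rotation at $\mu$. Hence the two chords in $D_\mu$ do not alternate, except possibly when both turns are between $\rho$ and the same edge $\sigma\ne\rho$.

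In that case suppose, by symmetry, that red precedes blue on $K_\rho$. Then blue precedes red on the valve of $\rho^*\sigma^*$ at $\rho^*$. So red precedes blue on the valve at $\sigma^*$, and blue precedes red on $K_\sigma$ in $\Lambda_{\sigma,\mu}$. The two orders in $D_\mu$ are opposite, and again the chords do not alternate.
\end{proof}

Every edge of $H'$ is a pair of edges at a vertex of $H$. A subgraph $G$ of $H'$ is \emphh{crossing-free} if no two of its edges are disjoint pairs that alternate in the rotation at the same vertex. If $H$ has maximum degree at most three, then $H'$ itself is crossing-free.

\begin{lemma}
\label{lemma:integral}
Let $H$ be a plane graph, and let $G$ be a crossing-free subgraph of $H'$ with the inherited rotations. Then $G$ is a plane graph, and $\mathrm{DISJ}(G)$ reduces to $\mathrm{DISJ}(H)$ in polynomial time.
\end{lemma}

\begin{proof}
Put $\rho^*$ in the middle of the pipe of $\rho$, and route each edge of $G$ through two half-pipes and along a chord of their common disc. As $G$ is crossing-free, this can be done without crossings, and it realizes the rotations of $G$.

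Let $P,Q$ be walks in $G$ with $r$ vertices in total, counted with multiplicity. Write $P=\rho_0^*,\ldots,\rho_k^*$, and let $\nu_i$ be the common vertex of $\rho_{i-1}$ and $\rho_i$. Choose end points $\nu_0$ of $\rho_0$ and $\nu_{k+1}$ of $\rho_k$ arbitrarily. Let $\hat P$ be the walk in $H$ that, for $i=0,\ldots,k$, goes from $\nu_i$ to $\nu_{i+1}$ by traversing $\rho_i$ either $2r+1$ or $2r+2$ times, as parity requires. Define $\hat Q$ in the same way.

Then $\hat P'=P$ and $\hat Q'=Q$. Since $G$ is crossing-free, $(H,\hat P,\hat Q)$ has no transversal crossing. By Lemma~\ref{lemma:derivative} it is positive if and only if $(G,P,Q)$ is. Its size is $O(r^2)$.
\end{proof}

\subsection{Slalom inputs}
\label{sec:slalom}

Let $\Phi$ be a 3-CNF formula with variables $x_1,\ldots,x_n$, in which every clause involves three distinct variables. Deciding satisfiability of such formulas is NP-complete~\cite{GJ79}. We number the literals by $1,\ldots,2n$, giving $2i-1$ to $x_i$ and $2i$ to $\neg x_i$, and treat a clause as a set of three numbers. Put
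\[
N=2n+1,\qquad m=4n.
\]

{\bf The host.}
The host $T$ is a horizontal path, the \emphh{spine}, with two pendant edges. The middle part of the spine is the \emphh{track}. Its vertices, from left to right, are
\[
-(N+1),\ \ldots,\ -1,\ 1,\ \ldots,\ N+1,
\]
so it has $4n+3$ edges. The edge between $-1$ and $1$ is \emphh{central}. On each side the spine continues beyond the track by a \emphh{tail} of $2m+2$ edges. The pendant edges are attached at the two ends of the track. Each of them may point up or down, and the construction works for all four choices.

In a good ordering every red strand on a spine edge is above or below every blue strand on that edge. The following rule just says that two chords do not alternate.

\begin{itemize}
\item[($*$)] Suppose that a walk passes straight through a vertex along the spine. Then a turn of the other color at this vertex that uses only spine edges has both strands above that walk, or both below it.
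\end{itemize}

For $1\le h\le 2m+2$, the \emphh{left port of level $h$} is the following walk. It starts at the leaf of the left pendant edge, goes to the spine, goes $d$ edges into the left tail, and returns to the end of the track. Here $d=h$ if the pendant edge points down, and $d=2m+3-h$ if it points up. \emphh{Right ports} are defined in the same way.

\begin{lemma}
\label{lemma:ports}
Suppose that a red and a blue subwalk, each read in either direction, run through ports of different levels on the same side and continue into the track. In every good ordering, the one of higher level is above the other on the first edge of the track.
\end{lemma}

\begin{proof}
By symmetry, consider left ports and a pendant edge pointing down. Let $X$ be the subwalk of lower level and $Y$ the other one. On the first edge of the tail, the outward strand of $X$ comes from the pendant edge, whereas the returning strand of $Y$ continues to the track. These turns do not alternate, so the former strand is below the latter.

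The returning part of $Y$ passes straight through all the tail vertices visited by $X$, and through the end of the track. By ($*$), the walk $X$ stays below it on the way out, at the spur, on the way back, and when entering the track.
\end{proof}

{\bf The red walk.}
We use \emphh{letters} $R_d$ and $L_d$, for $1\le d\le N$. Such a letter has the \emphh{side} right or left, respectively, and the \emphh{depth} $d$.

There are \emphh{slots} $1,\ldots,m$, and slot $s$ has level $2s$. A \emphh{tooth} of type $R_d$ in slot $s$ is a walk that runs through the \emph{left} port of level $2s$, goes along the track to the vertex $d$, and returns the same way. A tooth of type $L_d$ runs through the \emph{right} port of level $2s$, goes to $-d$, and returns. Thus, the type tells on which side and how far one has to go to get around the tooth. The \emphh{stem} of a tooth is its part in the track on the way to the spur.

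For every variable $x_i$, four slots are filled with teeth as follows.
\[
\begin{array}{c|c|c|c|c}
\text{slot} & 4i-3 & 4i-2 & 4i-1 & 4i\\ \hline
\text{teeth} & L_N & R_{2i-1},\ L_{N-(2i-1)} & R_{2i},\ L_{N-2i} & R_N
\end{array}
\]
So every literal $j$ has its own slot, with teeth $R_j$ and $L_{N-j}$, both of depth less than $N$. There are $6n$ teeth in total.

The red walk $P$ starts at the left leaf and traverses all the $R$-teeth. It then goes to the right leaf through the left port of level $2m+2$, the track, and the right port of level $2m+2$. Finally it traverses all the $L$-teeth.

\medskip
{\bf The blue walk.}
There are \emphh{lanes} $0,\ldots,m$, and lane $s$ has level $2s+1$. It lies above slot $s$ and below slot $s+1$.

Let $w=w_1\cdots w_k$, $k\ge2$, be a word whose letters alternate in side, and in which $w_1$ and $w_k$ have depth $N$. The \emphh{pass} from lane $s$ to lane $s'$ with word $w$ is the following walk. It enters the track through the port of level $2s+1$ on the side of $w_1$. It turns back successively at the vertices given by $w_2,\ldots,w_{k-1}$, where $R_d$ stands for $d$ and $L_d$ for $-d$. It leaves through the port of level $2s'+1$ on the side of $w_k$. We use three kinds of passes.

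\begin{itemize}
\item For every lane $s$, a \emphh{guard} from $s$ to $s$ with word $L_NR_N$.
\item For every $x_i$, a \emphh{variable pass} from lane $4i-3$ to lane $4i-1$ with word $R_NL_NR_NL_N$.
\item For every clause $C$, a \emphh{clause pass} from lane $0$ to lane $m$ with word $(L_N\,F_C\,R_N)^{n+2}$. Here $F_C$ is the concatenation of the words $R_jL_{N-j}$ over all $j\in\{1,\ldots,2n\}\setminus C$, in increasing order of $j$. The $n+2$ factors are its \emphh{periods}.
\end{itemize}

List these passes in any order. Join every two consecutive ones by a \emphh{link}, which is a pass starting in the port where the former ends and ending in the port where the latter starts. Its word has $12n$ or $12n+1$ letters, all of depth $N$. The concatenation is the blue walk $Q$. Clearly, $(T,P,Q)$ can be constructed in polynomial time.

\medskip
An \emphh{arrangement} is a linear order of the teeth, from bottom to top, in which teeth in lower slots come first. The \emphh{slalom} of a pass from $s$ to $s'$ is the sequence of the types of the teeth between these lanes, read in the arrangement from $s$ towards $s'$. A sequence of letters $u_1,\ldots,u_p$ \emphh{fits} into $w_1\cdots w_k$ if there is a non-decreasing map $\pi$ such that, for every $i$, the letter $w_{\pi(i)}$ has the same side as $u_i$ and at least the same depth.

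\begin{lemma}
\label{lemma:slalom}
The input $(T,P,Q)$ is positive if and only if there is an arrangement in which the slalom of every pass fits into its word.
\end{lemma}

\begin{proof}
Take a good ordering, and order the teeth by the positions of their stems on the central edge. Let $g_s$ be the central strand of the guard in lane $s$. By Lemma~\ref{lemma:ports} and ($*$), it is above the stems in slots $1,\ldots,s$ and below all the other stems. Here we use the left ports for $R$-teeth and the right ports for $L$-teeth. Hence the order of the teeth is an arrangement.

Consider a pass from $s$ to $s'$ with word $w_1\cdots w_k$. Let $z_1,\ldots,z_{k-1}$ be its successive central strands, and put $z_0=g_s$ and $z_k=g_{s'}$. We claim that a tooth whose stem lies between $z_{i-1}$ and $z_i$ has the side of $w_i$ and at most its depth. By symmetry, let $w_i=R_d$.

If $1<i<k$, then between $z_{i-1}$ and $z_i$ the pass visits only the vertices $1,\ldots,d$. The stem of every $L$-tooth, and of every tooth $R_e$ with $e>d$, passes straight through all of them. By ($*$), such a stem is not between $z_{i-1}$ and $z_i$.

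If $i=1$, then $d=N$, and both $z_0$ and $z_1$ are joined straight to right ports of level $2s+1$. By Lemma~\ref{lemma:ports} and ($*$), they are on the same side of the stem of every $L$-tooth. The case $i=k$ is the same. This proves the claim.

The stem of every tooth in the slalom lies between $z_0$ and $z_k$. Assign to the tooth the least $i$ for which $z_i$ is on the same side of the stem as $z_k$. This assignment is non-decreasing along the slalom, and the stem lies between $z_{i-1}$ and $z_i$. By the claim, the slalom fits into $w$.

\medskip
Conversely, take an arrangement as in the statement. On each side, draw the ports of different levels as disjoint nested curves, which arrive at the track in the order of their levels. All the uses of one port follow the same curve. This is allowed, as they have the same color. A blue turn at a leaf joins a port to itself, so the red turns at the leaf can be drawn around the blue ones.

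View the thickening of the track as a horizontal strip. Choose distinct heights for the teeth according to the arrangement, and heights for the lanes between those of the slots. Draw every tooth as a horizontal segment ending at the center of the disc of its spur. Draw the red traversal of the whole track above everything else.

Consider a pass and a map $\pi$ witnessing that its slalom fits. The pass enters at the height of its first lane and moves horizontally, except for one vertical move for each letter. The move for $w_i$ crosses exactly the heights of the teeth in $\pi^{-1}(i)$, and the last move ends at the height of the last lane. If $w_i=R_d$, the move is made in the disc of the vertex $d$, slightly to the right of its center. The teeth in $\pi^{-1}(i)$ have types $R_e$ with $e\le d$, so they come from the left and end before this point. The case $w_i=L_d$ is symmetric. Hence the blue drawing avoids the red one.
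\end{proof}

\begin{lemma}
\label{lemma:formula}
The input $(T,P,Q)$ is positive if and only if $\Phi$ is satisfiable.
\end{lemma}

\begin{proof}
Call a literal $j$ \emphh{folded} in an arrangement if, in its slot, $R_j$ is below $L_{N-j}$. An arrangement is just a choice of the set of folded literals. The slaloms of guards are empty, and the slaloms of links have at most $6n$ letters, so these always fit.

Consider the variable pass of $x_i$. If neither literal of $x_i$ is folded, the sides in its slalom are $LRLR$, which does not fit into $R_NL_NR_NL_N$. Otherwise they are $RLRL$, $RLLR$ or $LRRL$, and each of these fits. So this pass says exactly that at least one literal of $x_i$ is folded.

Suppose that all the slaloms fit. We show that every clause $C$ has a literal that is not folded. In the clause pass, the teeth $L_N$ and $R_N$ of $x_i$ can only be assigned to the first letter of some period $p_i$ and to the last letter of some period $q_i$, respectively. We have
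\[
1\le p_1\le q_1<p_2\le q_2<\cdots<p_n\le q_n\le n+2 .
\]
Let $j\in C$ be a folded literal of $x_i$, and assume that $p_i=q_i$. Then $R_j$ and $L_{N-j}$ are assigned, in this order, to letters of one period. The period starts with $L_N$ and ends with $R_N$, so both letters lie in $F_C$. They are $R_a$ and $L_{N-b}$ with $a\le b$ and $a,b\notin C$. The depths give $a\ge j$ and $b\le j$. Hence $a=b=j\in C$, a contradiction.

Thus $q_i>p_i$ for each folded literal of $C$, and three folded literals would require $n+3$ periods. Now make all the literals that are not folded true. This is consistent because of the variable passes, and any completion to a truth assignment satisfies $\Phi$.

\medskip
Conversely, take a satisfying assignment and fold exactly the false literals. The variable passes fit. Let $j$ be the folded literal of $x_i$. From bottom to top, the six teeth of $x_i$ are
\[
\begin{array}{ll}
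L_N,\ R_j,\ L_{N-j},\ L_{N-j-1},\ R_{j+1},\ R_N & \text{if } j=2i-1,\\[2pt]
L_N,\ L_{N-j+1},\ R_{j-1},\ R_j,\ L_{N-j},\ R_N & \text{if } j=2i.
\end{array}
\]
Both sequences fit into $L_NR_jL_{N-j}R_N$. Hence they fit into one period of the pass of $C$ if $j\notin C$, and into two periods in any case. At most two literals of $C$ are folded, so $n+2$ periods suffice. Lemma~\ref{lemma:slalom} completes the proof.
\end{proof}

\subsection{Small hosts}
\label{sec:small}

Let $W$ be the wheel with hub $\omega_0$ and rim $\omega_1\omega_2\omega_3\omega_4$. It is $3$-connected, so its four triangles are faces in every plane embedding.

\begin{lemma}
\label{lemma:wheel}
For every plane embedding of $W$, the problem $\mathrm{DISJ}(W)$ is NP-hard.
\end{lemma}

\begin{proof}
We define a map $\iota:T\to W$. The track, from left to right, is mapped to the walk $\omega_2,\omega_3,\omega_0,\omega_1,\omega_2,\ldots$ around the $4$-cycle $Z=\omega_2\omega_3\omega_0\omega_1$. Having $4n+3$ edges, it ends at $\omega_1$. Both pendant edges are mapped to $\omega_1\omega_2$. Starting from the track, the left tail is mapped to $\omega_2,\omega_0,\omega_1,\omega_2,\ldots$, and the right tail to $\omega_1,\omega_4,\omega_0,\omega_1,\ldots$. At every vertex of $T$, distinct incident edges have distinct images.

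Next, we embed $T$ in the thickening of $W$ so that it follows $\iota$. The faces $\omega_0\omega_1\omega_2$ and $\omega_0\omega_1\omega_4$ lie on different sides of $Z$. Take a thin annulus around $Z$. The track spirals through the interior of the annulus, from the boundary circle on the side of the first face to the other boundary circle. Each pendant edge follows the boundary circle on which it starts. The left tail spirals into the first face and the right tail into the second, both outside the annulus and close to the boundary of the face. These five parts meet only at the ends of the track.

Give $T$ the rotations of this embedding, and construct $P$ and $Q$ for the resulting directions of the pendant edges. The map $\iota$ then preserves the cyclic order of edges at every vertex.

A thin neighborhood of the embedded $T$ is a thickening of $T$. Disjoint drawings of $P$ and $Q$ in it give disjoint drawings of $\iota(P)$ and $\iota(Q)$. Conversely, take a good ordering of $(W,\iota(P),\iota(Q))$. For every edge $\rho$ of $T$, restrict the orders of $\iota(\rho)$ to the strands coming from $\rho$. Two chords at a vertex of $T$ alternate exactly if their images do, so this ordering is good. Hence $(W,\iota(P),\iota(Q))$ is positive if and only if $(T,P,Q)$ is, and Lemma~\ref{lemma:formula} applies.
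\end{proof}

The \emphh{diamond} is $K_4$ minus an edge. The \emphh{paw} is a triangle with a pendant edge. The \emphh{chair} is $K_{1,3}$ with one edge subdivided.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $H$ is a path or a cycle, its thickening is a strip or an annulus, and we draw the two walks along opposite sides.

If $H=K_{1,3}$, draw the blue walk on $H$ itself. The boundary of the thickening is a closed curve that goes around the three leaves and joins every two of them directly through the central disc. Hence every red walk can be drawn along this boundary.

Let $H$ be any other connected plane graph. Membership in NP follows from Lemma~\ref{lemma:ordering}. For hardness, note that the line graphs of the chair, the paw and the diamond are
\[
\text{chair}'=\text{paw},\qquad \text{paw}'=\text{diamond},\qquad \text{diamond}'=W .
\]
The chair, the paw and the diamond have maximum degree three, so these line graphs are crossing-free. By Lemmas~\ref{lemma:wheel} and~\ref{lemma:integral}, the problem is NP-hard for every plane diamond, hence for every plane paw, and hence for every plane chair. The line graph of $K_{1,4}$ is $K_4$, and deleting one edge of its only alternating pair leaves a crossing-free diamond. So the problem is NP-hard for $K_{1,4}$ as well.

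Finally, $H$ has a vertex of degree at least three, and so it contains $K_{1,3}$. It is connected and different from $K_{1,3}$, so a further edge is incident to this subgraph. Together they form $K_{1,4}$, a paw or a chair. Walks in this subgraph are inputs for $H$ with the same answer.
\end{proof}

\subsection{Algorithm}
\label{sec:algorithm}

With backtracking the runs can be made as long as we wish, and the derivative loses no information.

\begin{lemma}
\label{lemma:back}
Let $P$ and $Q$ have positive lengths. The input $(H,P,Q)$ is positive with backtracking if and only if it has no transversal crossing and its derivative is positive with backtracking.
\end{lemma}

\begin{proof}
Let $\tilde P,\tilde Q$ be retracings such that $(H,\tilde P,\tilde Q)$ is positive. A retracing contains every turn of the original walk, since it makes that turn when it first gets past it. By Lemma~\ref{lemma:derivative}(a), the input $(H,P,Q)$ has no transversal crossing.

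Consecutive strands of $\tilde P$ lie in the same run or in neighboring runs of $P$, and neighboring runs are on different edges. Moreover, $\tilde P$ starts in the first run and ends in the last one. Hence $\tilde P'$ is a retracing of $P'$, and likewise $\tilde Q'$ is a retracing of $Q'$. By Lemma~\ref{lemma:derivative}(a), the input $(H',\tilde P',\tilde Q')$ is positive.

Conversely, suppose that there is no transversal crossing, and that $(H',A,B)$ is positive for retracings $A$ of $P'$ and $B$ of $Q'$. Let $r$ be the total number of vertices of $A$ and $B$, counted with multiplicity. The walk $A$ prescribes a sequence of runs of $P$, leading from the first run to the last, in which consecutive terms are neighboring runs.

Follow this sequence along $P$, and at every term go back and forth on one strand of the run $r+1$ additional times. We obtain a retracing $\tilde P$ of $P$ with $\tilde P'=A$, all of whose runs have at least $2r+1$ strands. Construct $\tilde Q$ from $B$ in the same way. Every turn of these retracings is a spur or a turn of the original walk, so they have no transversal crossing. By Lemma~\ref{lemma:derivative}(b), the input $(H,\tilde P,\tilde Q)$ is positive.
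\end{proof}

{\bf Decision algorithm.}
If one of the walks has length zero, answer yes. Otherwise, if the input has a transversal crossing, answer no. Otherwise, replace the input by its derivative, keeping only the edges of the host that the walks use, and repeat. Correctness follows from Lemma~\ref{lemma:back}. \\

{\bf Running time analysis.}
Each step shortens both walks. So there are at most $n$ steps, and every input that occurs has size $O(n)$. After numbering the edges around each vertex, a pair of turns is tested for a transversal crossing in constant time. The new walks are obtained by a scan, and the new rotations by sorting these numbers. A step therefore takes $O(n^2)$ time, and the total is $O(n^3)$. This proves Theorem~\ref{thm:back}.

\begin{thebibliography}{99}

\bibitem{AAET17}
H.~A. Akitaya, G.~Aloupis, J.~Erickson, and C.~D. T\'oth.
Recognizing weakly simple polygons.
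\emph{Discrete Comput. Geom.}, 58:785--821, 2017.

\bibitem{AFT19}
H.~A. Akitaya, R.~Fulek, and C.~D. T\'oth.
Recognizing weak embeddings of graphs.
\emph{ACM Trans. Algorithms}, 15(4):50:1--50:27, 2019.

\bibitem{AG95}
H.~Alt and M.~Godau.
Computing the Fr\'echet distance between two polygonal curves.
\emph{Internat. J. Comput. Geom. Appl.}, 5:75--91, 1995.

\bibitem{ChEX15}
H.-C. Chang, J.~Erickson, and C.~Xu.
Detecting weakly simple polygons.
In \emph{Proc. 26th ACM-SIAM Symposium on Discrete Algorithms}, pages 1655--1670, 2015.

\bibitem{CDPP09}
P.~F. Cortese, G.~Di~Battista, M.~Patrignani, and M.~Pizzonia.
On embedding a cycle in a plane graph.
\emph{Discrete Math.}, 309:1856--1869, 2009.

\bibitem{F16}
R.~Fulek.
Embedding graphs into embedded graphs.
arXiv:1608.02087, 2016.

\bibitem{FK18}
R.~Fulek and J.~Kyn\v{c}l.
Hanani--Tutte for approximating maps of graphs.
In \emph{Proc. 34th International Symposium on Computational Geometry}, 2018.

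\bibitem{FT20}
R.~Fulek and C.~D. T\'oth.
Crossing minimization in perturbed drawings.
\emph{J. Comb. Optim.}, 40:279--302, 2020.

\bibitem{GJ79}
M.~R. Garey and D.~S. Johnson.
\emph{Computers and Intractability}.
W.~H. Freeman, 1979.

\bibitem{M78}
D.~Maier.
The complexity of some problems on subsequences and supersequences.
\emph{J. ACM}, 25:322--336, 1978.

\bibitem{M97}
P.~Minc.
Embedding of simplicial arcs into the plane.
\emph{Topology Proc.}, 22:305--340, 1997.

\bibitem{RW65}
A.~C.~M. van Rooij and H.~S. Wilf.
The interchange graph of a finite graph.
\emph{Acta Math. Acad. Sci. Hungar.}, 16:263--269, 1965.

\bibitem{S18}
A.~Skopenkov.
Stability of intersections of graphs in the plane and the van Kampen obstruction.
\emph{Topology Appl.}, 240:259--269, 2018. Numbering as in arXiv:1609.03727.

\bibitem{S03}
M.~Skopenkov.
On approximability by embeddings of cycles in the plane.
\emph{Topology Appl.}, 134:1--22, 2003.

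\bibitem{ST91}
S.~Spie\.z and H.~Toru\'nczyk.
Moving compacta in $\mathbb{R}^m$ apart.
\emph{Topology Appl.}, 41:193--204, 1991.

\end{thebibliography}

\end{document}
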